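\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\I{\mathbb{I}}
\def\de{\mathcal{D}}
\def\s{\square}
\def\d{\partial}
\def\dB{\partial_{\mathcal{B}}}
\def\G{\Gamma}
\def\e{\epsilon}
\def\w{\omega}
\def\m{\setminus}
\def\di{\mathrm{d}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Abel-Jacobi formula for higher Chow groups]
{A Short Proof of the Abel-Jacobi Formula for Higher Chow Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14C25, 14C30, 14P10, 19E15}
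\keywords{Abel-Jacobi map, higher Chow group, semi-algebraic chain, real blow-up}

\begin{abstract}
We give a short proof, with integral coefficients, that the formula of Kerr, Lewis and M\"uller-Stach computes Bloch's Abel-Jacobi map on a smooth complex projective variety. The formula comes from Stokes' theorem for bounded forms on a product of cylinders, and the comparison with Bloch's map needs no moving lemma and no calculus of currents.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $X$ be a smooth complex projective variety of dimension $m$. Its higher Chow groups \cite{Bl1} are related to Deligne cohomology by Bloch's homomorphism \cite{Bl2}
\[
c_{p,n}:\,CH^p(X,n)\to H^{2p-n}_{\de}(X,\Z(p)).
\]
Write $CH^p_{\rm hom}(X,n)$ for the group of classes with zero image in $H^{2p-n}(X,\Z(p))$. It is mapped by $c_{p,n}$ into
\begin{align*}
J^{p,n}(X)&=\frac{H^{2p-n-1}(X,\C)}{F^pH^{2p-n-1}(X,\C)+H^{2p-n-1}(X,\Z(p))}\\
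&\simeq\frac{\{F^{m-p+1}H^{2m-2p+n+1}(X,\C)\}^\vee}{\text{periods}},
\end{align*}
where the periods are the functionals $(2\pi\ii)^p\int_\gamma$ attached to integral cycles $\gamma$.

\begin{defn}
The Abel-Jacobi map $\Phi_{p,n}:CH^p_{\rm hom}(X,n)\to J^{p,n}(X)$ is the restriction of $c_{p,n}$.
\end{defn}

Kerr, Lewis and M\"uller-Stach \cite{KLM} found an explicit expression for this map. Put $\s=\P^1\m\{1\}$, let $z_1,\dots,z_n$ be the coordinates on $\s^n$, and let $\pi$ denote any projection to $X$. A cycle $Z$ of codimension $p$ on $X\times\s^n$ is in \emph{good position} if, for every face $F$ and every $0\le k\le n$, its support meets
\[
F\cap\{z_1,\dots,z_k\in[-\infty,0]\}
\]
in real codimension at least $2p$. We then have intersection chains
\[
Z_0=Z,\qquad Z_k=Z_{k-1}\cap\{z_k\in[-\infty,0]\},
\]
where $Z_k$ takes its orientation and multiplicities from the boundary of $Z_{k-1}\cap\{\im z_k>0\}$. Given a chain $\zeta$ on $X$ with $\d\zeta=\pi_*Z_n$, consider the functional
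\begin{multline}\label{formula}
\w\mapsto(2\pi\ii)^{p-n}\biggl[\,\sum_{k=1}^n(-2\pi\ii)^{k-1}\int_{Z_{k-1}}\log z_k\,\dlog z_{k+1}\wedge\cdots\wedge\dlog z_n\wedge\w\\
+(-2\pi\ii)^n\int_\zeta\w\,\biggr].
\end{multline}
Here and throughout, $\w$ is a closed $C^\infty$ form on $X$ of degree $2m-2p+n+1$ lying in $F^{m-p+1}$, and $\log$ is the principal branch.

\begin{thm}\label{main}
The map $\Phi_{p,n}$ is given by \eqref{formula}. More precisely:

{\rm(i)} Let $Z$ be a higher Chow cycle in good position, with class in $CH^p_{\rm hom}(X,n)$. Then $\pi_*Z_n$ bounds, the integrals in \eqref{formula} converge absolutely, and \eqref{formula} represents $\Phi_{p,n}(Z)$ for any choice of $\zeta$.

{\rm(ii)} Every class in $CH^p(X,n)$ has a representative in good position.
\end{thm}

This is the main theorem of \cite{KLM}. The proof there builds a morphism from the cycles in good position to a complex of currents, invokes a moving lemma, and compares the result with an extension class by means of a specially constructed membrane. As reported in \cite[\S3]{KLi}, the integral moving lemma claimed there did not stand. Kerr and Lewis \cite{KL} proved it rationally, and Li \cite{Li} recovered an integral regulator from a family of homotopic morphisms with perturbed branch cuts. Kimura \cite{Ki} describes Bloch's map by membranes, using a complex of admissible chains and the Cauchy formula of \cite{HKT}. See also \cite{dSHL} for a simplicial construction and \cite{BFT} for the real regulator.

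The idea of integrating $\dlog z_1\wedge\cdots\wedge\dlog z_n\wedge\w$ by parts over a membrane comes from \cite[\S\S5.8, 7]{KLM}, and Proposition~\ref{membrane} is a form of the membrane description found there and in \cite{Ki}. Our simplification is to integrate by parts \emph{before} the forms become singular. We replace $\P^1$ by a compact cylinder and truncate $\log|z|$ near its ends. We also cut chains from one side only, which takes the place of Li's perturbations. Stokes' theorem then gives one identity valid for all chains, so that neither the membrane nor the equivalence between two cycles has to be put in good position. The truncation is removed at the end by dominated convergence. The estimate needed for this is a variant of the convergence theorem of \cite{HKT}, and we prove it directly. The use of real blow-ups to integrate logarithmic forms is well established; see for instance \cite{DPP}.

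After recalling Bloch's map in \S2, we prove the Stokes identity in \S3 and the estimate in \S4. Bloch's class is written as a membrane integral in \S5, and the theorem follows in \S6. Part (ii) is not used in the proof of part (i).

\section{\textbf{Definitions and conventions}}

Since $J^{0,n}(X)=0$, we assume $p\ge1$. Put $Y=X\times\s^n$ and $d=m+n-p$.

\subsection{Higher Chow groups}
A face of $Y$ is obtained by setting some of the coordinates (possibly none) equal to $0$ or $\infty$, and $\d Y$ is the union of the proper faces. Let $c^p(X,n)$ be the free abelian group on the $d$-dimensional subvarieties of $Y$ that meet all faces properly. Write $\d_j^a$ for intersection with $\{z_j=a\}$, and
\[
\dB=\sum_j(-1)^{j-1}(\d_j^\infty-\d_j^0).
\]
A cycle is \emph{degenerate} if it is a sum of pullbacks along projections that forget one $z_j$. The groups $CH^p(X,\bullet)$ are the homology of $(c^p(X,\bullet),\dB)$ modulo degenerate cycles. Thus a higher Chow cycle is a $Z\in c^p(X,n)$ with $\dB Z$ degenerate. It is \emph{normalized} if $\d_j^aZ=0$ for all $j$ and $a$. By Bloch's normalization (see \cite[\S2.3]{Li}), every higher Chow cycle can be written as
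\begin{equation}\label{normal}
Z=Z'+\dB W+D,
\end{equation}
with $Z'$ normalized, $W\in c^p(X,n+1)$ and $D$ degenerate.

\subsection{Bloch's map}\label{bloch}
References are \cite{Bl2}, \cite{Sch} and, for cubes, \cite[\S3]{BGP}. A Borel-Moore cycle on $Y$ that misses $\d Y$ has a class in $H^\bullet(Y,\d Y)$. By the K\"unneth formula, $\gamma\mapsto(S^1)^n\times\gamma$ induces an isomorphism of integral Hodge structures
\begin{equation}\label{susp}
H^{\bullet-n}(X)\simeq H^\bullet(Y,\d Y),
\end{equation}
and there is a corresponding isomorphism in Deligne-Beilinson cohomology.

Let $Z$ be normalized, and put $U=Y\m|Z|$ and $\d U=U\cap\d Y$. By weak purity, the fundamental class of $Z$ lifts uniquely to $H^{2p}_{\de,|Z|}(Y,\d Y;\Z(p))$. The class $c_{p,n}(Z)$ is obtained by forgetting supports and applying the isomorphism just mentioned.

Let us unwind this definition. Deligne cochains are triples $(a,b,c)$, with $a$ a $\Z(p)$-cochain and $b$ in $F^p$, and the differential is $(\di a,\di b,a-b-\di c)$. The class with supports is given by a cocycle $(a,b,c)$ on $(Y,\d Y)$ and a primitive $(a',b',c')$ of it on $(U,\d U)$. If $[Z]\in CH^p_{\rm hom}(X,n)$, we may subtract a coboundary to get $a=b=0$. Then $v=[c]\in H^{2p-n-1}(X,\C)$ represents $\Phi_{p,n}(Z)$. Moreover $a'$ and $b'$ are closed, and their classes satisfy
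\begin{equation}\label{ext}
\begin{gathered}
v|_U=e_\Z-e_F,\\
e_\Z\in H^{2p-1}(U,\d U;\Z(p)),\qquad e_F\in F^pH^{2p-1}(U,\d U;\C),
\end{gathered}
\end{equation}
where $e_\Z$ has residue $(2\pi\ii)^pZ$ along $|Z|$. This is all that we shall use about Bloch's map.

The overall sign of $\Phi_{p,n}$ is a matter of convention. Ours is fixed by \eqref{susp} and \eqref{ext}, with the class of a cycle acting on forms by integration and the residue of a chain equal to its boundary.

\subsection{Chains}
Chains will be finite integral combinations of oriented semi-algebraic simplices, taken up to subdivision. They compute singular homology, can be pushed forward, and satisfy Stokes' theorem for smooth forms (\cite{He}, \cite[\S3]{HLTV}). A chain $S$ can be restricted to any semi-algebraic set $H$: triangulate compatibly with $H$, and let $S|_H$ consist of the simplices whose interiors lie in $H$. Dimensions of chains and of semi-algebraic sets are real dimensions, and $\dim\emptyset=-\infty$.

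\section{\textbf{A Stokes formula (the explicit side)}}

\subsection{Forms on the cylinder}
Write $z=ru$ with $u=e^{\ii\theta}$ and $-\pi<\theta\le\pi$, and compactify $\C^*$ to the cylinder $C=[0,\infty]\times S^1$. We use $s=r/(1+r)$ and $u$ as real algebraic coordinates on $C$. Put
\[
Q_n=X\times C^n.
\]
The map $Q_n\to X\times(\P^1)^n$ has fibre $(S^1)^c$ over a point with exactly $c$ coordinates in $\{0,\infty\}$. In either space let $\I=\bigcup_j\{z_j=1\}$, and write $\equiv$ for equality modulo chains in $\I$. An element of $c^p(X,n)$ defines a $2d$-chain on $Q_n$, denoted by the same letter: restrict it to $X\times(\C^*)^n$ and take the closure.

For $0<\e<1$, choose a smooth function $\chi_\e:(0,\infty)\to[0,1]$ with compact support and equal to $1$ on $[\e,1/\e]$. Our substitutes for $\log z$ and $\dlog z$ are
\[
\ell=\int_1^r\chi_\e(t)\frac{\di t}{t}+\ii\theta,\qquad
\eta=\chi_\e(r)\dlog r+\ii\,\di\theta .
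\]
The form $\eta$ is smooth and closed on all of $C$. The function $\ell$ is a primitive of $\eta$ away from $\{u=-1\}$, and vanishes at $z=1$. A subscript $k$ will refer to the $k$th cylinder in $Q_n$.

\subsection{Cutting chains}
For an arbitrary chain $S$ on $Q_n$, define
\[
\tau_kS=-\bigl(\d(S|_{\im u_k<0})\bigr)\big|_{u_k=-1}.
\]

\begin{lem}\label{cut}
We have $\d\tau_k=-\tau_k\d$, and for every closed smooth form $\beta$ on $Q_n$,
\[
\int_S\eta_k\wedge\beta=\int_{\d S}\ell_k\beta+2\pi\ii\int_{\tau_kS}\beta .
\]
\end{lem}

\begin{proof}
We may take $S$ to be a simplex of a triangulation compatible with $\{\im u_k<0\}$ and $\{u_k=-1\}$. If $S$ lies in $\{\im u_k\ge0\}$, then $\tau_k$ kills $S$ and $\d S$, and $\ell_k$ is smooth on $S$. So the formula is Stokes' theorem.

Otherwise write $\d S=S'+S''-\tau_kS$, where $S'$ and $S''$ are the parts in $\{\im u_k<0\}$ and $\{u_k=1\}$. Restricting $\d\d S=0$ to $\{u_k=-1\}$ gives $-\tau_k\d S-\d\tau_kS=0$. The function $\ell_k$ extends smoothly from $\{\im u_k<0\}$ to its closure, with value $\ell_k-2\pi\ii$ on $\{u_k=-1\}$. Apply Stokes' theorem to this extension.
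\end{proof}

Put $S_0=S$ and $S_k=\tau_kS_{k-1}$. For chains of the appropriate dimensions, set
\begin{gather*}
T(S)=\pi_*S_n,\qquad \Omega_\e(S)=\int_S\eta_1\wedge\cdots\wedge\eta_n\wedge\w,\\
R_\e(S)=\sum_{k=1}^n(-2\pi\ii)^{k-1}\int_{S_{k-1}}\ell_k\,\eta_{k+1}\wedge\cdots\wedge\eta_n\wedge\w .
\end{gather*}
We use the same notation on $Q_{n+1}$, with the same $\w$.

\begin{prop}\label{stokes}
For any $n$, any closed form $\w$ on $X$, and any chain $S$ of dimension $n+\deg\w$ on $Q_n$,
\[
T(\d S)=(-1)^n\d T(S),\qquad
\Omega_\e(S)=R_\e(\d S)+(2\pi\ii)^n\int_{T(S)}\w .
\]
\end{prop}

\begin{proof}
The lemma gives $\d(S_k)=(-1)^k(\d S)_k$, and hence the first equality. For the second, apply the lemma to $S_{k-1}$ with $\beta=\eta_{k+1}\wedge\cdots\wedge\eta_n\wedge\w$, multiply by $(2\pi\ii)^{k-1}$, and sum over $k$.
\end{proof}

\subsection{The Bloch differential}

\begin{prop}\label{faces}
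{\rm(i)} $R_\e$ and $T$ vanish on chains in $\I$ and on degenerate cycles.

{\rm(ii)} For $W\in c^p(X,n+1)$, with topological boundary $\d W$ on $Q_{n+1}$,
\[
T(\d W)=T(\dB W),\qquad R_\e(\d W)=-2\pi\ii\,R_\e(\dB W).
\]
\end{prop}

\begin{proof}
(i) If $S$ lies in $\{z_j=1\}$, then $S_j=0$, and $\ell_j$ and $\eta_j$ vanish on $S$. If $S$ is a product with the $j$th cylinder, then each $S_k$ is a product with that cylinder or with its ray $\{u_j=-1\}$. This factor is collapsed by $\pi$, and in each term of $R_\e(S)$ its dimension exceeds the number of differentials in the $j$th variable.

(ii) We first show that
\begin{equation}\label{bdry}
\d W\equiv\sum_j\bigl(\d_j^\infty W\times S^1-\d_j^0W\times S^1\bigr),
\end{equation}
where each $S^1$ is the relevant end of the $j$th cylinder, oriented by $\di\theta_j$. Complex varieties are cycles, so the $(2d+1)$-chain $\d W$ lies over the proper faces, modulo $\I$. Over the interior of a face of codimension $c$, the support of $W$ has dimension at most $(2d+2-2c)+c$. Hence only general points of the divisors $|W|\cap\{z_j=0,\infty\}$ matter. Above such a point, the normalization of a component of $W$ is smooth and has a local coordinate $w$ with $z_j=w^{\pm\nu}$. The boundary circle runs clockwise around $w=0$, so it contributes $\mp\nu S^1$. These numbers $\nu$ add up to the intersection multiplicity of the component with the face, which proves \eqref{bdry}.

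Now let $S=V\times S^1$ be one of the products in \eqref{bdry}. Since $\dim V$ is even and $\tau S^1$ is the point $u=-1$, we have
\[
S_k=V_k\times S^1\quad(k<j),\qquad S_k=(-1)^{j-1}V_{k-1}\times\{\text{point}\}\quad(k\ge j).
\]
Thus $T(S)=(-1)^{j-1}T(V)$. The $j$th term of $R_\e(S)$ vanishes, as it contains no $\di\theta_j$. For $k>j$, the $k$th term is $(-1)^j2\pi\ii$ times the $(k-1)$st term of $R_\e(V)$. For $k<j$, it is $(-1)^j2\pi\ii$ times the $k$th term of $R_\e(V)$: we have $\int_{S^1}\eta_j=2\pi\ii$, and moving $S^1$ and $\eta_j$ to the front costs $(-1)^{k-1}$ and $(-1)^{j-k-1}$. So $R_\e(S)=(-1)^j2\pi\ii\,R_\e(V)$. Summing over \eqref{bdry} gives (ii).
\end{proof}

\section{\textbf{Removing the truncation}}

The following observation will be used here and again in \S5. Suppose $E=\{w=0\}$ is a local branch of a normal crossing divisor on a real or complex analytic manifold. An analytic form $\beta$ that restricts to zero on $E$ can be written as $w\beta'+\di w\wedge\beta''=w(\beta'+\dlog w\wedge\beta'')$. Therefore
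\begin{equation}\label{trick}
\beta\wedge(\text{a logarithmic form})=w\cdot(\text{a logarithmic form}).
\end{equation}

\begin{lem}\label{limit}
Let $S$ be a $q$-chain on $Q_n$ whose open simplices lie in $X\times(\C^*)^n$. Suppose that the image of $|S|$ in $X\times(\P^1)^n$ meets each face of $Y$ of codimension $c\ge1$ in dimension $<q-c$. Let $\alpha$ be a smooth form on $X$. Then, as $\e\to0$,
\begin{align*}
\int_S\eta_1\wedge\cdots\wedge\eta_n\wedge\alpha&\to\int_S\dlog z_1\wedge\cdots\wedge\dlog z_n\wedge\alpha,\\
\int_S\ell_1\,\eta_2\wedge\cdots\wedge\eta_n\wedge\alpha&\to\int_S\log z_1\dlog z_2\wedge\cdots\wedge\dlog z_n\wedge\alpha,
\end{align*}
and the integrals on the right converge absolutely.
\end{lem}

\begin{proof}
Assume $n\ge1$. The function $f=(z-1)/(1+r)=su-(1-s)$ is real analytic on $C$, and
\[
|\ell|\le|\log z|\le\text{const}\cdot|f|\,(1+|\log r|).
\]
Also $0\le\chi_\e\le1$, and $\alpha$ is a finite combination of real analytic forms with bounded coefficients. By dominated convergence, it is enough to show that $(1+|\log r_1|)\,|\phi|$ is integrable on $S$ for each $q$-form
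\[
\phi=\phi_1\wedge\cdots\wedge\phi_n\wedge\alpha,\qquad\phi_j\in\{f_j,\ \dlog r_j,\ \di\theta_j\},
\]
with $\alpha$ real analytic.

A compact semi-algebraic set is the image of a compact real analytic manifold of the same dimension under an analytic map. After a further proper surjection, a given analytic function that vanishes identically on no component has normal crossings \cite[Theorem 0.1, Corollary 4.9]{BM}. Apply this to $|S|$ and $\prod_js_j(1-s_j)$, discarding the components whose images have dimension $<q$. We obtain a compact $q$-manifold $M$ and a surjection $g:M\to|S|$ for which all the $s_j$ and $1-s_j$ are locally monomials times units. In particular $g^*\phi$ is a logarithmic form of top degree.

We claim that it has no poles. It suffices to apply \eqref{trick} near a general point of each branch $E$ of the divisor. If $g(E)\subset\{z_j=1\}$ for some $j$, take $\beta=g^*\phi_j$. Otherwise the general point of $E$ lies over the interior of a face $F$ of $Y$, of codimension $c\ge1$. Let $\beta$ be the product of $g^*\alpha$ and the $g^*\phi_j$ for the $n-c$ coordinates that vary on $F$. This form is analytic near the point and has degree at least $q-c$. Its restriction to $E$ is pulled back from $F$ by a map of rank $<q-c$, so it is zero. This proves the claim.

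Thus $g^*\phi$ is analytic on the compact manifold $M$. Locally $g^*\log r_1$ is a bounded function plus a combination of logarithms of absolute values of coordinates, so it is integrable. Since $g$ is onto, the change of variables formula gives the required integrability on $S$.
\end{proof}

\section{\textbf{A membrane integral (the Hodge-theoretic side)}}

\subsection{Duality}\label{duality}
Let $P$ be smooth and projective of dimension $N$, and let $A+B$ be a reduced simple normal crossing divisor on $P$. We recall two standard facts; see \cite[\S3]{BD}.

(a) Sending a relative cycle $\G$ to the class of $\G\m A$ gives an isomorphism
\[
H_q(P\m B,A\m B;\Z)\simeq H^{2N-q}(P\m A,B\m A;\Z).
\]
With integral coefficients, this is Lefschetz duality \cite[Theorem 3.43]{Ha} for the real blow-up of $P$ along $A+B$.

(b) The complex $\Omega_P^\bullet(\log(A+B))(-A)$, filtered by degree, computes $H^\bullet(P\m B,A\m B;\C)$ and its Hodge filtration, and likewise with $A$ and $B$ exchanged. Up to a constant, the pairing between these two cohomologies given by (a) is induced by the wedge product. In particular $F^a$ and $F^b$ are orthogonal when $a+b>N$.

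\subsection{The membrane}

\begin{prop}\label{membrane}
Let $Z$ be a normalized cycle with class in $CH^p_{\rm hom}(X,n)$, and let $v$ be as in \eqref{ext}. There is a $(2d+1)$-chain $\G$ on $Q_n$ with $\d\G\equiv Z$ such that, for all $\w$,
\[
\langle v,\w\rangle=(2\pi\ii)^{p-n}\lim_{\e\to0}\Omega_\e(\G).
\]
\end{prop}

\begin{proof}
Choose a log resolution $\mu:P\to X\times(\P^1)^n$ of $|Z|\cup\I\cup\d Y$ that is an isomorphism over $U$. Let $A=\mu^{-1}(|Z|\cup\I)$, and let $B$ be the closure of $\d U$ in $P$. Then $(P\m A,B\m A)=(U,\d U)$. Put
\[
\psi=\mu^*(\dlog z_1\wedge\cdots\wedge\dlog z_n\wedge\w).
\]

We claim that $\psi$ is a cocycle in the Dolbeault resolution of $\Omega_P^{\ge d+1}(\log(A+B))(-A)$. Locally on $X$, the form $\w$ is a sum of products of holomorphic forms $\alpha$ of degree $\ge m-p+1$ with smooth forms of type $(0,\bullet)$. So it is enough to apply \eqref{trick} to $\mu^*(\dlog z_1\wedge\cdots\wedge\dlog z_n\wedge\alpha)$ near a general point of each component $E$ of $A$. If $\mu(E)\subset\{z_j=1\}$, take $\beta=\mu^*\dlog z_j$. Otherwise the general point of $E$ maps to $|Z|$ and to the interior of a face $F$, of codimension $c\ge0$. Let $\beta$ be the product of $\mu^*\alpha$ and the $\mu^*\dlog z_j$ for the coordinates that vary on $F$. It is holomorphic of degree $\ge d+1-c$, while $\dim_\C(|Z|\cap F)\le d-c$. So it restricts to zero on $E$, and the claim follows.

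By \S\ref{duality}, pairing with $[\psi]\in F^{d+1}H^{2d+1}(P\m B,A\m B)$ defines a functional $\Lambda$ on $H^{2p-1}(U,\d U;\C)$. It takes the value $\int_\G\psi$ on the class of a relative cycle $\G$. It kills $F^p$, because $p+d+1>\dim P$. For a cycle $\gamma$ on $X$, the closure in $P$ of $((S^1)^n\times\gamma)\cap U$ is a relative cycle on which $\psi$ has integral $(2\pi\ii)^n\int_\gamma\w$. By linearity, $\Lambda(v|_U)=(2\pi\ii)^n\langle v,\w\rangle$.

Using (a), write $e_\Z=(2\pi\ii)^p[\G]$, where $\G$ is a compact chain in $P\m B$ with boundary in $A$ and with its open simplices outside $A$. Applying $\Lambda$ to \eqref{ext} gives
\[
(2\pi\ii)^n\langle v,\w\rangle=(2\pi\ii)^p\int_\G\psi .
\]
The open simplices of $\G$ lie in $X\times(\C^*)^n$, so their closures define a chain on $Q_n$, again called $\G$. Since $\G$ misses $B$, its image meets a face of $Y$ of codimension $c\ge1$ only inside $|Z|$, and hence in dimension $\le2d-2c$. Lemma~\ref{limit} therefore gives $\Omega_\e(\G)\to\int_\G\psi$.

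By the same bound, the part of $|\G|\subset Q_n$ over $\d Y$ has dimension $<2d$. So modulo $\I$, the chain $\d\G$ is determined by its restriction to $X\times(\C^*)^n$. There it equals $Z$, since $e_\Z$ has residue $(2\pi\ii)^pZ$.
\end{proof}

\section{\textbf{Comparing the two sides}}

We first prove a version of the formula that holds for cycles in any position.

\begin{thm}\label{general}
Let $Z$ be any higher Chow cycle with class in $CH^p_{\rm hom}(X,n)$. Then $T(Z)$ bounds, and for any chain $\zeta$ with $\d\zeta=T(Z)$, the class $\Phi_{p,n}(Z)$ is represented by
\[
\w\mapsto(2\pi\ii)^{p-n}\Bigl[\,\lim_{\e\to0}R_\e(Z)+(-2\pi\ii)^n\int_\zeta\w\Bigr].
\]
\end{thm}

\begin{proof}
Write $Z=Z'+\dB W+D$ as in \eqref{normal}, and let $\G$ be the membrane for $Z'$ given by Proposition~\ref{membrane}. Put $\zeta=(-1)^n(T(\G)-T(W))$. Apply Proposition~\ref{stokes} to $\G$ on $Q_n$ and to $W$ on $Q_{n+1}$. With Proposition~\ref{faces}, this gives $\d\zeta=T(Z)$ and
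\[
R_\e(Z)+(-2\pi\ii)^n\int_\zeta\w=\Omega_\e(\G)-\frac1{2\pi\ii}\,\Omega_\e(W).
\]
Since $W$ meets the faces properly, Lemma~\ref{limit} shows that
\[
\Omega_\e(W)\to\int_W\dlog z_1\wedge\cdots\wedge\dlog z_{n+1}\wedge\w .
\]
This is zero, because the integrand lies in $F^{d+2}$ and $\dim_\C W=d+1$. Proposition~\ref{membrane} now proves the formula for this $\zeta$. Any other choice differs by an integral cycle, which changes the functional by a period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $Z$ be in good position. The chain $\tau_k\cdots\tau_1Z$ has dimension $2d-k$ and is supported in $|Z|\cap\{u_1=\dots=u_k=-1\}\subset Q_n$. Consider a proper face defined by $c_1$ of the first $k$ coordinates and $c_2$ of the others. Over its interior, this support has dimension at most
\[
(2d-k-c_1-2c_2)+c_2<2d-k .
\]
So modulo $\I$ the chain has no simplex over $\d Y$. Away from $\d Y\cup\I$, the chain $Z_{k-1}$ is a cycle with no simplex in $\{u_k=-1\}$, so its upper and lower halves have opposite boundaries along that set. By induction, $\tau_k\cdots\tau_1Z$ is, modulo $\I$, the intersection chain $Z_k$ of the introduction. In particular $T(Z)=\pi_*Z_n$.

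Now apply Lemma~\ref{limit} to $Z_{k-1}$, with $X\times(\P^1)^{k-1}$ in place of $X$ and with cube coordinates $z_k,\dots,z_n$. The hypothesis holds because a face of codimension $c$ in these coordinates is met in dimension $\le(2d-k+1)-2c$. So each term of $R_\e(Z)$ tends to the corresponding term of \eqref{formula}, which converges absolutely. Theorem~\ref{general} gives (i).

(ii) By \eqref{normal} we may start from a normalized $Z$. In the coordinate $t=z/(z-1)$, the cube is affine space, its faces are given by $t_j=0,1$, and $[-\infty,0]$ becomes $[0,1]$. For $a\in\C^n$ define $h_a:Y\to Y$ by
\[
t_j\mapsto t_j+a_jt_j(1-t_j),
\]
and define $H:Y\times\C\to Y$ by $H(\cdot,y)=h_{ya}$. Each $h_a$ restricts to a finite self-map of each face $F$, so $h_a:F\to F$ and $H:F\times\C\to F$ are flat. It follows that $h_a^*Z$ is normalized, that $H^*Z\in c^p(X,n+1)$, and that $\dB H^*Z=\pm(h_a^*Z-Z)$.

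Each set in the definition of good position is a finite union of products $G=X\times G_1\times\cdots\times G_n$, where $G_j$ is $\{0\}$, $\{1\}$, $(0,1)$ or $\C\m\{0,1\}$. Let $F$ be the smallest face containing $G$. The map $G\times\C^n\to F$, $(x,a)\mapsto h_a(x)$, is a submersion, because $t_j(1-t_j)\ne0$ on $G$ for the coordinates that vary on $F$. So the preimage of $|Z|$ is a semi-algebraic set of codimension $\ge2p$, and its fibre over a general $a$ has codimension $\ge2p$ in $G$. Hence $h_a^*Z$ is in good position for general $a$.
\end{proof}

\begin{rem*}
For $n\ge1$, a class in $H^{2p-n}(X,\Z(p))$ with complex image in $F^p$ is torsion. Every element of $CH^p(X,n)$ therefore has a nonzero multiple in $CH^p_{\rm hom}(X,n)$. So with rational coefficients, both theorems hold without the assumption of homological triviality.
\end{rem*}

\begin{example*}
Let $X$ be a point and $(p,n)=(2,3)$, and consider Totaro's cycle $Z=\{(1-1/t,\,1-t,\,t)\}$. Here $Z_1$ is the interval $0<t<1$ and $Z_2=0$. The first term of \eqref{formula} vanishes by type, so
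\[
\Phi_{2,3}(Z)=-\int_0^1\log(1-t)\,\frac{\di t}{t}=\frac{\pi^2}{6}\in\C/\Z(2).
\]
This is the class of order $24$ computed in \cite[\S5.7]{KLM}.
\end{example*}

\begin{thebibliography}{HLTV}

\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[Bl1]{Bl1} S. Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. \textbf{61} (1986), 267--304.

\bibitem[Bl2]{Bl2} S. Bloch, \emph{Algebraic cycles and the Beilinson conjectures}, Contemp. Math. \textbf{58}, Part I (1986), 65--79.

\bibitem[BD]{BD} F. Brown and C. Dupont, \emph{Single-valued integration and double copy}, J. Reine Angew. Math. \textbf{775} (2021), 145--196.

\bibitem[BFT]{BFT} J. I. Burgos Gil, E. Feliu and Y. Takeda, \emph{On Goncharov's regulator and higher arithmetic Chow groups}, arXiv:0909.5296.

\bibitem[BGP]{BGP} J. I. Burgos Gil, S. Goswami and G. Pearlstein, \emph{Height pairing on higher cycles and mixed Hodge structures}, arXiv:2007.06036.

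\bibitem[dSHL]{dSHL} P. F. dos Santos, R. M. Hardt and P. Lima-Filho, \emph{Regulator maps for higher Chow groups via current transforms}, arXiv:1903.11541.

\bibitem[DPP]{DPP} C. Dupont, E. Panzer and B. Pym, \emph{Regularized integrals and manifolds with log corners}, arXiv:2312.17720.

\bibitem[HKT]{HKT} M. Hanamura, K. Kimura and T. Terasoma, \emph{Integrals of logarithmic forms on semi-algebraic sets and a generalized Cauchy formula}, Parts I and II, arXiv:1509.06950 and arXiv:1604.03216.

\bibitem[HLTV]{HLTV} R. Hardt, P. Lambrechts, V. Turchin and I. Voli\'c, \emph{Real homotopy theory of semi-algebraic sets}, Algebr. Geom. Topol. \textbf{11} (2011), 2477--2545.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[He]{He} M. Herrera, \emph{Integration on a semianalytic set}, Bull. Soc. Math. France \textbf{94} (1966), 141--180.

\bibitem[KL]{KL} M. Kerr and J. D. Lewis, \emph{The Abel-Jacobi map for higher Chow groups, II}, Invent. Math. \textbf{170} (2007), 355--420.

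\bibitem[KLM]{KLM} M. Kerr, J. D. Lewis and S. M\"uller-Stach, \emph{The Abel-Jacobi map for higher Chow groups}, Compos. Math. \textbf{142} (2006), 374--396; arXiv:math/0409116.

\bibitem[KLi]{KLi} M. Kerr and M. Li, \emph{Two applications of the integral regulator}, arXiv:1809.04114.

\bibitem[Ki]{Ki} K. Kimura, \emph{Semi-algebraic chains on projective varieties and the Abel-Jacobi map for higher Chow cycles}, arXiv:1907.01699.

\bibitem[Li]{Li} M. Li, \emph{Integral regulators for higher Chow complexes}, SIGMA \textbf{14} (2018), 118.

\bibitem[Sch]{Sch} A. J. Scholl, \emph{Extensions of motives, higher Chow groups and special values of $L$-functions}, S\'eminaire de Th\'eorie des Nombres, Paris 1991--92, Progr. Math. \textbf{116}, Birkh\"auser, 1993, 279--292.

\end{thebibliography}

\end{document}
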